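\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Three-Coloring String Graphs without Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String graphs record which pairs in a family of plane curves meet. Kostochka and Nešetřil proved in 1998 that, when any two curves meet at most once, girth eight guarantees that the graph is $3$-colorable. They asked whether girth five is enough. We show that it is not, even for straight segments: there are $65$ segments whose intersection graph has girth five and chromatic number four. We also improve their upper bounds and extend them to arbitrary curves: string graphs of girth at least five, six, and seven are colorable with five, four, and three colors, respectively. Furthermore, we prove the conjecture of Bonnet and Rzążewski that string graphs of sufficiently large odd girth are $3$-colorable. Our construction also shows that $3$-coloring is NP-complete for segment graphs of girth at least five.
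\end{abstract}

\section{Introduction}

The intersection graph of a finite family of curves in the plane is called a \emph{string graph}. It is a \emph{$1$-string graph} if the curves can be chosen so that any two share at most one point, and a \emph{segment graph} if they can be chosen to be straight. Coloring problems for these graphs go back to Ehrlich, Even, and Tarjan~\cite{EET}. All three classes contain the planar graphs~\cite{CG}, for which forbidding triangles has a strong effect.

\begin{theorem}[Grötzsch~\cite{Gro}]\label{thm:gro}
Every triangle-free planar graph is $3$-colorable.
\end{theorem}

In contrast, Pawlik et al.~\cite{Paw} found triangle-free segment graphs of arbitrarily large chromatic number. The chromatic number becomes bounded again once $4$-cycles are forbidden as well.

\begin{theorem}[Kostochka and Nešetřil~\cite{KN}]\label{thm:kn}
A $1$-string graph is $6$-colorable if its girth is at least five, $4$-colorable if its girth is at least six, and $3$-colorable if its girth is at least eight.
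\end{theorem}

This leaves room for a direct analogue of Theorem~\ref{thm:gro}.

\begin{problem}[{Kostochka and Nešetřil~\cite[Problem 3]{KN}}]\label{prob:kn}
Is every $1$-string graph of girth at least five $3$-colorable?
\end{problem}

Das, Mukherjee, and Sahoo~\cite{DMS} gave a positive answer for strings that lie in a half-plane and have an end on its boundary. Durocher, Kryven, and Löffler~\cite{DKL} found a $1$-string graph of girth five and minimum degree four, which rules out a positive answer by degeneracy. For curves that may meet many times, Fox and Pach~\cite{FP} used separators to show that string graphs of girth at least five have $O(n)$ edges, and that the number of edges is at most $(1+\varepsilon)n$ when the girth is large enough in terms of $\varepsilon$.

One can also forbid only the short odd cycles. The graphs may then be dense, since complete bipartite graphs are segment graphs. Chudnovsky, Scott, and Seymour~\cite{CSS} proved that string graphs of odd girth at least seven have bounded chromatic number, and that $80$ colors suffice from odd girth nine on. Bonnet and Rzążewski~\cite{BR} showed that eight colors suffice from odd girth thirteen on, and proposed the following.

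\begin{conjecture}[Bonnet and Rzążewski~\cite{BR}]\label{conj:br}
There is an integer $k$ such that every string graph of odd girth at least $k$ is $3$-colorable.
\end{conjecture}

We settle both questions. In Section~\ref{sec:five} we answer Problem~\ref{prob:kn} in the negative.

\begin{theorem}\label{thm:main}
There are $65$ segments in the plane, any two sharing at most one point, whose intersection graph has girth five and chromatic number four.
\end{theorem}

The construction is explicit and can be checked by hand. In Section~\ref{sec:upper} we improve the first and last bounds of Theorem~\ref{thm:kn}, and remove its restriction on the number of intersections.

\begin{theorem}\label{thm:upper}
A string graph is $5$-colorable if its girth is at least five, $4$-colorable if its girth is at least six, and $3$-colorable if its girth is at least seven.
\end{theorem}

Thus, in each of the three classes, the largest chromatic number at girth five is four or five, and the least girth that guarantees $3$-colorability is six or seven. We do not determine either of these two numbers exactly.

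Section~\ref{sec:odd} proves Conjecture~\ref{conj:br}, which is the case $\ell=3$ of the next statement.

\begin{theorem}\label{thm:odd}
There is a constant $K$ such that, for every odd $\ell\ge3$, every string graph of odd girth at least $K\ell$ has a homomorphism to the cycle $C_\ell$.
\end{theorem}

The proof rests on the theorem of Davies~\cite{Dav} that string graphs are quasi-isometric to planar graphs, and inherits a very large constant from it. The stronger form of the conjecture proposed in~\cite{BR}, with $k=7$, remains open.

Section~\ref{sec:hard} draws an algorithmic consequence from our construction.

\begin{theorem}\label{thm:hard}
Deciding $3$-colorability is NP-complete for segment graphs of girth at least five.
\end{theorem}

Without the girth restriction this was shown in~\cite{EET}. By Theorem~\ref{thm:upper}, the problem is trivial from girth seven on.

\section{Preliminaries}

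Graphs are finite and simple, colorings are proper, and segments and triangles are closed sets. The \emph{girth} and \emph{odd girth} of a graph are the lengths of a shortest cycle and of a shortest odd cycle, taken to be infinite if there is none. A \emph{homomorphism} is a map between vertex sets that sends edges to edges; a homomorphism to $C_3$ is the same as a $3$-coloring. We write $d_G$ for distance in $G$.

Induced subgraphs of string graphs are string graphs. We use the standard fact that every string graph can be represented by simple polygonal curves with finitely many intersection points, none of which lies on three curves. We also need a familiar fact about coloring cycles.

\begin{observation}\label{obs:cycle}
Suppose that each vertex of a cycle has one forbidden color from $\{1,2,3\}$, and that the forbidden colors are not all the same. Then the cycle has a $3$-coloring that avoids them.
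\end{observation}

\begin{proof}
Choose adjacent vertices $u,v$ with different forbidden colors, and give $u$ the color forbidden at $v$. Color the rest greedily around the cycle, finishing at $v$.
\end{proof}

\section{Segment Graphs of Girth Five}\label{sec:five}

As in Tutte's construction of triangle-free graphs of large chromatic number~\cite{Des}, we use the pigeonhole principle to force one of several independent sets to be monochromatic, and attach to each of these sets a graph that prevents this. Our sets are five triples in the Petersen graph.

The graph that we attach is the \emph{brace}. It has three \emph{terminals} $t_1,t_2,t_3$ and eleven other vertices, which form two parts:
\begin{itemize}
\item A path $p_1p_2\cdots p_6$, in which $p_i$ and $p_{i+3}$ are adjacent to $t_i$ for $i=1,2,3$.
\item A cycle $zy_1x_1x_2y_2z$, joined to the path by the edges $zp_1$, $zp_6$, $y_1p_3$, $y_2p_4$, $x_1p_5$, and $x_2p_2$.
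\end{itemize}
To \emph{attach a brace} to three pairwise non-adjacent vertices of a graph, we identify them with the terminals of a new copy of the brace.

\begin{observation}\label{obs:girth}
Attaching a brace to a graph of girth at least five gives a graph of girth five.
\end{observation}

\begin{proof}
We first check the brace itself. The subgraph formed by the path and the terminals has girth five. Indeed, each of its cycles passes through some $t_i$, and $p_i,p_{i+3}$ are non-adjacent with no other common neighbor. Now add the remaining vertices in the order below. Each row lists the closed neighborhoods of the earlier neighbors of the new vertex, just before it is added.
\[
\begin{array}{c|lll}
z & \{p_1,t_1,p_2\} & \{p_6,t_3,p_5\}\\
y_1 & \{z,p_1,p_6\} & \{p_3,t_3,p_2,p_4\}\\
y_2 & \{z,p_1,p_6,y_1\} & \{p_4,t_1,p_3,p_5\}\\
x_1 & \{y_1,z,p_3\} & \{p_5,t_2,p_4,p_6\}\\
x_2 & \{y_2,z,p_4\} & \{p_2,t_2,p_1,p_3\} & \{x_1,y_1,p_5\}
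\end{array}
\]
The sets in each row are pairwise disjoint, so no step creates a cycle of length three or four.

A cycle that lies neither in the brace nor in the original graph contains a path of the brace between two terminals. This path has length at least three, since no two terminals have a common neighbor in the brace. The rest of the cycle has length at least two, since the terminals are non-adjacent.
\end{proof}

\begin{lemma}\label{lem:nae}
An assignment of colors from $\{1,2,3\}$ to the terminals extends to a $3$-coloring of the brace if and only if it is not constant.
\end{lemma}

\begin{proof}
Suppose that all terminals have color $1$. The path then alternates between the other two colors, say with $p_1,p_3,p_5$ colored $2$ and $p_2,p_4,p_6$ colored $3$. This forces $z$ to have color $1$, and hence $y_1$ to have color $3$ and $y_2$ to have color $2$. Now each of $x_1,x_2$ has neighbors of colors $2$ and $3$. Both must have color $1$, which is impossible because they are adjacent.

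Up to renaming colors there are four non-constant assignments. In each case the path can be colored so that $p_1$ and $p_6$ agree:
\[
\begin{array}{c|cccc}
t_1t_2t_3 & 112 & 121 & 122 & 132\\ \hline
p_1\cdots p_6 & 321323 & 212312 & 313213 & 321213
\end{array}
\]
Each vertex of the cycle $zy_1x_1x_2y_2z$ then has exactly one forbidden color. The colors forbidden at $y_1$ and $y_2$ differ, because $p_3p_4$ is an edge. Observation~\ref{obs:cycle} completes the coloring.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.25,font=\scriptsize]
\draw[dotted] (-12,0)--(0,24)--(12,0)--cycle;
\draw[thick,blue] (-3,12)--(-12,0)--(6,6)--(0,24)--(-6,6)--(12,0)--(3,12);
\draw[thick,red] (-3,12)--(3,12) (-3,5)--(-1,15)--(2,18) (3,5)--(1,15)--(-2,18);
\node[below] at (-12,0) {$T_1$}; \node[above] at (0,24) {$T_2$}; \node[below] at (12,0) {$T_3$};
\node at (-8.2,3.4) {$p_1$}; \node at (8.2,3.4) {$p_6$};
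\node at (-4.1,14.2) {$p_2$}; \node at (4.1,14.2) {$p_5$};
\node at (5,1.3) {$p_3$}; \node at (-5,1.3) {$p_4$};
\node at (0,11.2) {$z$};
\node at (-3.4,8) {$y_1$}; \node at (3.4,8) {$y_2$};
\node at (1.7,16.3) {$x_1$}; \node at (-1.6,16.3) {$x_2$};
\end{tikzpicture}
\quad
\begin{tikzpicture}[scale=0.19,font=\scriptsize]
\fill[orange!40] (-3,4)--(-6,4)--(-11,1)--cycle;
\fill[orange!40] (2,4)--(3,12)--(0,8)--cycle;
\fill[orange!40] (12,0)--(14,2)--(4,3)--cycle;
\fill[orange!40] (5,17)--(6,12)--(8,14)--cycle;
\fill[orange!40] (14,6)--(0,32)--(28,-6)--cycle;
\draw[thick] (-3,4)--(13,4) (-6,4)--(2,12) (-12,0)--(5,17) (8,12)--(20,0)
 (-12,0)--(20,0) (2,12)--(8,12) (0,8)--(0,32) (0,30)--(14,2) (4,3)--(4,16) (-5,5)--(28,-6);
\node at (8,5) {12}; \node at (-2,6.2) {13}; \node at (-5,8.8) {14};
\node at (16.6,1.6) {15}; \node at (0,-1.2) {23}; \node at (6,10.9) {24};
\node at (-1.3,22) {25}; \node at (2.6,22) {34}; \node at (5.3,7.5) {35};
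\node at (19,-4.3) {45};
\end{tikzpicture}
\caption{Left: the brace, before the two segments at each corner are separated. Right: the Petersen graph and five free triangles.}
\label{fig:segments}
\end{figure}

Let $S$ be a finite family of segments and let $s_1,s_2,s_3\in S$ be pairwise disjoint. A nondegenerate triangle $\Delta$ with corners $T_1,T_2,T_3$ is \emph{free} for $s_1,s_2,s_3$ if $\Delta\cap s_i=\{T_i\}$ for each $i$, and $\Delta$ meets no other member of $S$.

\begin{lemma}\label{lem:insert}
Let $\Delta$ be free for $s_1,s_2,s_3$, and let $U$ be an open set containing $\Delta$. There are eleven segments in $U$ whose addition to $S$ attaches a brace to $s_1,s_2,s_3$ in the intersection graph. Each new segment shares at most one point with any other segment.
\end{lemma}

\begin{proof}
After an affine transformation, $T_1=(-12,0)$, $T_2=(0,24)$, and $T_3=(12,0)$. Take the segments with the following endpoints (Figure~\ref{fig:segments}, left).
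\[
\begin{array}{ll@{\qquad}ll}
p_1: & (-12,0),\ (-3,12) & p_6: & (12,0),\ (3,12)\\
p_2: & (0,24),\ (-6,6) & p_5: & (0,24),\ (6,6)\\
p_3: & (12,0),\ (-6,6) & p_4: & (-12,0),\ (6,6)\\
y_1: & (-3,5),\ (-1,15) & y_2: & (3,5),\ (1,15)\\
x_1: & (-1,15),\ (2,18) & x_2: & (1,15),\ (-2,18)\\
z: & (-3,12),\ (3,12)
\end{array}
\]
They have distinct slopes, and every endpoint other than $T_1,T_2,T_3$ is interior to $\Delta$. The intersecting pairs are the sixteen edges of the brace between non-terminals, together with the three pairs $p_i,p_{i+3}$, which meet at $T_i$. This is verified in Appendix~\ref{sec:check}.

Prolong each segment slightly beyond each endpoint that is not a corner, staying inside $\Delta$ and creating no new intersections. The sixteen wanted intersections become crossings interior to both segments, so they survive any sufficiently small movement of the endpoints.

It remains to separate the two segments $Tq$ and $Tq'$ at each corner $T=T_i$. Let $d$ be a direction in which $s_i$ leaves $T$, and write $d=\alpha(q-T)+\beta(q'-T)$. Since $s_i$ meets $\Delta$ only in $T$, one of the coefficients is negative; by symmetry let $\beta<0$. Replace $Tq$ by the segment from $T+\varepsilon d$ to $q$. Apart from $q$, this segment lies strictly on the opposite side of the line $Tq$ from $q'$, so it misses $Tq'$. It meets $s_i$ in the single point $T+\varepsilon d$. For small $\varepsilon>0$ it lies in $U$, and no other adjacency changes.
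\end{proof}

We regard the vertices of the Petersen graph as the two-element subsets $ij$ of $\{1,\dots,5\}$, adjacent when they are disjoint. The right side of Figure~\ref{fig:segments} shows the following representation.
\[
\begin{array}{lll@{\qquad}lll}
12: & (-3,4),\ (13,4) & y=4 & 24: & (2,12),\ (8,12) & y=12\\
13: & (-6,4),\ (2,12) & y-x=10 & 25: & (0,8),\ (0,32) & x=0\\
14: & (-12,0),\ (5,17) & y-x=12 & 34: & (0,30),\ (14,2) & 2x+y=30\\
15: & (8,12),\ (20,0) & x+y=20 & 35: & (4,3),\ (4,16) & x=4\\
23: & (-12,0),\ (20,0) & y=0 & 45: & (-5,5),\ (28,-6) & x+3y=10
\end{array}
\]
Each entry gives the endpoints and the supporting line. This is a straight-line form of the string representation that Chudnovsky, Eppstein, and Fischer~\cite{CEF} obtain from three disjoint edges whose contraction makes the Petersen graph planar. Here those edges are $\{14,25\}$, $\{15,34\}$, and $\{24,35\}$. We also specify five triangles by their corners.
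\[
\begin{array}{llll}
\Delta_1: & (-3,4)\in 12, & (-6,4)\in 13, & (-11,1)\in 14\\
\Delta_2: & (2,4)\in 12, & (3,12)\in 24, & (0,8)\in 25\\
\Delta_3: & (12,0)\in 23, & (14,2)\in 34, & (4,3)\in 35\\
\Delta_4: & (5,17)\in 14, & (6,12)\in 24, & (8,14)\in 34\\
\Delta_5: & (14,6)\in 15, & (0,32)\in 25, & (28,-6)\in 45
\end{array}
\]
Let $A_i$ be the triple of segments listed for $\Delta_i$. Each member of $A_i$ contains the element $i$.

\begin{lemma}\label{lem:petersen}
The ten segments represent the Petersen graph, and any two of them share at most one point. The five triangles are pairwise disjoint, and $\Delta_i$ is free for $A_i$.
\end{lemma}

The proof is a direct computation, given in Appendix~\ref{sec:check}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose pairwise disjoint open sets $U_i\supset\Delta_i$, and apply Lemma~\ref{lem:insert} in each of them. We obtain $10+5\cdot11=65$ segments, whose intersection graph $G$ is the Petersen graph with a brace attached to each $A_i$. By Observation~\ref{obs:girth}, $G$ has girth five.

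In a $3$-coloring of $G$, some four of the ten Petersen vertices would have the same color. They are pairwise intersecting two-element sets, so they have a common element $i$, and they are all four of the vertices containing $i$. Then $A_i$ is monochromatic, contrary to Lemma~\ref{lem:nae}.

To color $G$ with four colors, proceed greedily. Start with the Petersen graph, and continue through each brace in the order $p_1,\dots,p_6,z,y_1,y_2,x_1,x_2$. No vertex has more than three earlier neighbors.
\end{proof}

\section{Upper Bounds from Girth}\label{sec:upper}

Kostochka and Nešetřil~\cite{KN} bound the number of edges of a $1$-string graph by applying Euler's formula to the arrangement of its strings. When two strings can meet repeatedly, the arrangement may have many short faces that correspond to no cycle of the graph. We eliminate such faces by allowing the strings to become trees.

Let $G$ be a connected string graph with $n$ vertices, $m$ edges, minimum degree at least two, and girth at least $g\ge5$. A \emph{skeleton} of $G$ is a plane multigraph $P$, with loops allowed. Its vertices, called \emph{nodes}, are labeled by edges of $G$, and its edges, called \emph{arcs}, are labeled by vertices of $G$. We require the following:
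\begin{itemize}
\item Every edge of $G$ labels at least one node.
\item Both ends of an arc labeled $v$ have labels containing $v$.
\item For each $v\in V(G)$, the nodes whose labels contain $v$ and the arcs labeled $v$ form a connected subgraph $P_v$.
\end{itemize}
A string representation gives a skeleton: take the intersection points as nodes, and the pieces of strings between consecutive intersection points as arcs. Every skeleton is connected, because $G$ is.

A skeleton is \emph{minimal} if it has as few nodes as possible and, subject to this, as few arcs as possible. We write $|F|$ for the length of the boundary walk of a face $F$.

\begin{lemma}\label{lem:skeleton}
Let $P$ be a minimal skeleton of $G$, with $N$ nodes.
\begin{enumerate}
\item Each $P_v$ is a tree.
\item Around the boundary walk of each face $F$, the arc label changes at least $g$ times. If $|F|=g$, then $F$ is bounded by a cycle whose arc labels, in order, form a cycle of $G$.
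\item We have $\sum_F(|F|-g)=(g-2)n-(g-4)N-2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc on a cycle of $P_v$ could be deleted, which proves the first statement. Each node lies in two of these trees, and each tree has at least two nodes, so $P$ has minimum degree at least two.

No two distinct nodes on a common face have the same label. Otherwise we could join them by a curve in that face and contract the curve, obtaining a skeleton with fewer nodes.

Consider the boundary walk of $F$. It never immediately retraces an arc, so a shortest closed subwalk $Z$ of positive length is a cycle. The arc labels on $Z$ are not all equal, since each $P_v$ is a tree. Suppress consecutive repetitions among them, leaving a cyclic sequence $v_1,\dots,v_k$. The node at which the label changes from $v_j$ to $v_{j+1}$ is labeled $v_jv_{j+1}$. These $k$ nodes are distinct and lie on $F$, so their labels are distinct. Hence $v_1\cdots v_kv_1$ is a closed walk in $G$ with no repeated edge. It contains a cycle, so $k\ge g$. The label changes at least as often around $F$ as around $Z$. If $|F|=g$, then $Z$ is the entire boundary, $k=g$, and the closed walk is itself a cycle. This proves the second statement.

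The $n$ trees have $2N$ nodes in total, so $P$ has $2N-n$ arcs. By Euler's formula it has $N-n+2$ faces. The sum in the third statement is therefore $2(2N-n)-g(N-n+2)$.
\end{proof}

\subsection{Edge Density}

\begin{proposition}\label{prop:density}
A connected string graph with $n$ vertices, $m$ edges, minimum degree at least two, and girth at least $g\ge5$ satisfies
\[ m\le\frac{(g-2)n-2g}{g-4}. \]
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:skeleton}, every term of the sum is nonnegative, and $N\ge m$.
\end{proof}

For $g=5$ this reads $m\le3n-10$, which is too weak for our purposes. We improve it by examining the leaves of the trees.

\begin{proposition}\label{prop:five}
A connected string graph with $n$ vertices, $m$ edges, minimum degree at least three, and girth at least five satisfies $m\le\frac{19}{7}n-10$.
\end{proposition}

\begin{proof}
Let $P$ be a minimal skeleton with $N$ nodes, and put $D=N-m$ and $X=\sum_F(|F|-5)$. Both are nonnegative, and Lemma~\ref{lem:skeleton} gives $m=3n-10-(X+D)$. It suffices to prove that
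\begin{equation}\label{eq:tips}
2n\le 7X+4D,
\end{equation}
since then $X+D\ge 2n/7$.

A \emph{tip} is a pair $(x,u)$ in which $x$ is a leaf of $P_u$. The \emph{arc of the tip} is the arc of $P_u$ at $x$. Each $P_u$ has at least three nodes, so there are at least $2n$ tips, and different tips have different arcs. Let $(x,u)$ be a tip, with $x$ labeled $uv$. We distinguish three types.

\smallskip\noindent\emph{Type 1: $x$ is not a leaf of $P_v$.}
Two arcs labeled $v$ are then consecutive around $x$. They form an angle of a face at which the label does not change. Different tips of this type have different nodes, and so give different angles. By Lemma~\ref{lem:skeleton}, a face $F$ has at most $|F|-5$ such angles. There are thus at most $X$ tips of this type.

\smallskip\noindent\emph{Type 2: $x$ is a leaf of $P_v$, and lies on a face of length at least six.}
As $x$ has degree two, the arc of the tip lies on that face. The number of such tips is at most $\sum_{|F|\ge6}|F|\le6X$.

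\smallskip\noindent\emph{Type 3: $x$ is a leaf of $P_v$, and the faces $F_1,F_2$ on its two sides have length five.}
Let $y$ be the neighbor of $x$ in $P_u$, and let $uc$ be its label. Let $va$ be the label of the neighbor of $x$ in $P_v$. Traverse the boundary of $F_i$ starting with the arc from $x$ to $y$. By Lemma~\ref{lem:skeleton}, its arc labels form a $5$-cycle $u,c,b_i,a,v$ of $G$. We have $b_1=b_2$, since otherwise $c,b_1,a,b_2$ would be a $4$-cycle. Call this vertex $b$, and assign the tip to the triple $(c,b,y)$.

In the cyclic order around $y$, the arcs just before and just after the arc of the tip are both labeled $c$, and both lead to nodes labeled $cb$. They are different arcs, as otherwise $y$ would have degree two and $P_u$ would be a single arc. Since $P_c$ is a tree, they lead to different nodes.

Fix the ordered pair $(c,b)$, and suppose that $k$ nodes have label $cb$. Let $Y$ be the set of nodes $y$ for which some tip is assigned to $(c,b,y)$. For $y\in Y$, let $d(y)\ge2$ be the number of its neighbors in $P_c$ labeled $cb$. A tip assigned to $(c,b,y)$ is determined by the arc that follows its own arc clockwise around $y$. There are therefore at most $d(y)\le2(d(y)-1)$ such tips. No node of $Y$ is labeled $cb$, and the arcs of $P_c$ between $Y$ and the $k$ nodes labeled $cb$ form a forest. Hence
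\[ \sum_{y\in Y}d(y)\le|Y|+k-1, \]
and at most $2(k-1)$ tips are assigned to triples beginning with $(c,b)$. The sum of $k-1$ over the edges of $G$ is $D$, and each edge gives two ordered pairs. There are thus at most $4D$ tips of this type.

\smallskip
Adding the three bounds gives \eqref{eq:tips}.
\end{proof}

\subsection{Chromatic Number}

A graph is \emph{$k$-critical} if its chromatic number is $k$ and each of its proper subgraphs is $(k-1)$-colorable. We compare our density bounds with the following theorem, as Kostochka and Yancey do in their short proof of Grötzsch's theorem~\cite{KY4}.

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{thm:ky}
For $k\ge4$, the number of edges of a $k$-critical graph on $n$ vertices is at least
\[ \frac{(k+1)(k-2)n-k(k-3)}{2(k-1)}. \]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $(g,k)$ be one of $(5,6)$, $(6,5)$, and $(7,4)$. Suppose that some string graph of girth at least $g$ is not $(k-1)$-colorable, and choose one with the fewest vertices. It is connected, has minimum degree at least $k-1\ge3$, and has a spanning $k$-critical subgraph. Theorem~\ref{thm:ky} and Propositions~\ref{prop:density} and~\ref{prop:five} give, in the three cases,
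\[
\frac{14n-9}{5}\le m\le\frac{19n}{7}-10,\qquad
\frac{9n-5}{4}\le m\le 2n-6,\qquad
\frac{5n-2}{3}\le m\le\frac{5n-14}{3}.
\]
Each of these is impossible.
\end{proof}

\section{High Odd Girth}\label{sec:odd}

Counting edges cannot prove Conjecture~\ref{conj:br}, so we turn to distances. We use two known results. A version of the first, with an edge-weighted planar graph, was proved independently by Chang, Conroy, Tan, and Zheng~\cite{CCTZ}.

\begin{theorem}[Davies~\cite{Dav}]\label{thm:davies}
There is an integer $c\ge2$ such that, for every connected string graph $G$, there is a planar graph $H$ on the same vertex set with $d_G(u,v)/c\le d_H(u,v)\le c\,d_G(u,v)$ for all vertices $u,v$.
\end{theorem}

\begin{theorem}[Zhu~\cite{Zhu}]\label{thm:zhu}
For $k\ge2$, every planar graph of odd girth at least $8k-3$ has a homomorphism to $C_{2k+1}$.
\end{theorem}

The graph $H$ of Theorem~\ref{thm:davies} need not respect the parity of walks, and may contain triangles even if $G$ is bipartite. A suitable subdivision repairs this. Fix an odd integer $L\ge c^2$.

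\begin{lemma}\label{lem:parity}
Let $G$ be a connected string graph of odd girth greater than $L+1$. There is a planar graph $H'$ with $V(G)\subseteq V(H')$, whose odd girth is at least that of $G$, such that the ends of each edge of $G$ are joined in $H'$ by a walk of length exactly $L$.
\end{lemma}

\begin{proof}
Take $H$ from Theorem~\ref{thm:davies}. Form $H'$ by replacing each edge $xy$ of $H$ with a path of length $d_G(x,y)$, which is at most $c$. Mapping each of these paths onto a shortest $x$--$y$ path of $G$ defines a homomorphism $\varphi\colon H'\to G$ that fixes $V(G)$. An odd cycle of $H'$ maps to a closed walk of the same odd length, and this walk contains an odd cycle of $G$. So the odd girth of $H'$ is at least that of $G$.

If $uv\in E(G)$, then $d_H(u,v)\le c$, so $H'$ has a $u$--$v$ path $Q$ of length at most $c^2\le L$. If this length were even, then $\varphi(Q)$ and $uv$ would form an odd closed walk in $G$ of length at most $L+1$. Hence it is odd. Going back and forth along one edge extends $Q$ to a walk of length $L$.
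\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $K=4L$, and let $G$ be a string graph of odd girth at least $K\ell$. We may assume that $G$ is connected. Take $H'$ from Lemma~\ref{lem:parity}, and put $N=L\ell$, an odd number. The odd girth of $H'$ is at least $4N$, so Theorem~\ref{thm:zhu} gives a map $\psi\colon V(H')\to\Z/N\Z$ that changes by $\pm1$ along each edge. Define
\[ \theta(v)=\frac{N-1}{2N}\,\psi(v)\in\R/\Z, \]
which is well defined because $(N-1)/2$ is an integer.

Along an edge of $H'$, the value of $\theta$ changes by $\frac12\pm\frac1{2N}$ modulo $1$. Along a walk of the odd length $L$, it therefore changes by $\frac12+\delta$ with $|\delta|\le\frac{L}{2N}=\frac1{2\ell}$. Thus, along each edge of $G$, the value $\ell\theta\in\R/\ell\Z$ changes by an amount between the consecutive integers $(\ell-1)/2$ and $(\ell+1)/2$. Its integer part $\lfloor\ell\theta\rfloor\in\Z/\ell\Z$ changes by one of these two integers. It follows that $2\lfloor\ell\theta\rfloor$ changes by $\pm1$ modulo $\ell$, and so is a homomorphism from $G$ to $C_\ell$.
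\end{proof}

\section{Hardness of Coloring}\label{sec:hard}

Let $W$ be the family of $54$ segments obtained as in the proof of Theorem~\ref{thm:main}, but without the brace on $A_5$. We identify $W$ with its intersection graph. It lets us bend a string without changing its color.

\begin{observation}\label{obs:wire}
The graph $W$ is $3$-colorable, and in each of its $3$-colorings the segments $25$ and $45$ have the same color.
\end{observation}

\begin{proof}
In a $3$-coloring, the four Petersen vertices containing some element $i$ have the same color. The four braces force $i=5$. Conversely, the classes $\{15,25,35,45\}$, $\{12,23,24\}$, and $\{13,14,34\}$ color the Petersen graph with none of $A_1,\dots,A_4$ monochromatic. This coloring extends by Lemma~\ref{lem:nae}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP. We reduce from $3$-coloring of planar graphs, which is NP-complete~\cite{GJS}. Let $H$ be planar. The usual construction from a straight-line drawing, in which each string runs just past the midpoints of the edges at its vertex, gives in polynomial time a representation of $H$ by simple polygonal curves. Call their straight parts \emph{pieces}. After adding bends and perturbing, we may assume that consecutive pieces are not collinear, that different curves meet only in crossings interior to two pieces, and that each piece has at most one crossing.

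We may choose $W$ so that all its segments other than $25$ and $45$ lie in the strip $-6<y<32$. Then $25$ can be prolonged upward, and $45$ to the right, without creating intersections. These two directions are linearly independent. At each bend, place an affine image of $W$ that sends the common point of the two supporting lines to the bend, and sends the two directions to those of the pieces leaving the bend. Scale each image down about its bend until it avoids all other pieces, all crossings, and all other images. Adjust the ends of the two pieces near the bend so that they become the prolonged segments $25$ and $45$ of this copy of $W$. Let $G$ be the resulting segment graph. It can be computed in polynomial time.

By Observation~\ref{obs:wire}, every $3$-coloring of $G$ is constant on the pieces of each curve, and so gives a $3$-coloring of $H$. Conversely, every $3$-coloring of $H$ colors the pieces, and extends to each copy of $W$.

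To check the girth, form an auxiliary graph on the pieces, with one edge for each bend and one for each crossing. This graph is simple, and the crossing edges form a matching. A cycle of $G$ inside one copy of $W$ has length at least five. Any other cycle of $G$ follows a cycle of the auxiliary graph, which has at least three edges, at least two of them bends. Passing through a bend takes at least two edges of $G$, because $25$ and $45$ are non-adjacent. Such a cycle therefore also has length at least five.
\end{proof}

\appendix

\section{Verification of the coordinates}\label{sec:check}

\begin{proof}[The intersections in Lemma~\ref{lem:insert}]
Reflection in the vertical axis exchanges $p_i$ with $p_{7-i}$, $y_1$ with $y_2$, and $x_1$ with $x_2$. Up to this symmetry, the sixteen edges are realized at the following points.
\[
\begin{array}{lll}
p_1p_2:\ (-24/5,48/5) & p_2p_3:\ (-6,6) & p_3p_4:\ (0,4)\\
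zp_1:\ (-3,12) & zy_1:\ (-8/5,12) & y_1p_3:\ (-3,5)\\
y_1x_1:\ (-1,15) & x_1p_5:\ (2,18) & x_1x_2:\ (0,16)
\end{array}
\]
Up to the same symmetry, the following cases cover all pairs that should be disjoint.
\begin{itemize}
\item On $p_1$ we have $x\le-3$, with equality only at $(-3,12)$. So $p_1$ misses $p_5,p_6,y_1,y_2,x_1,x_2$. Its points with $x\ge-6$ have $y\ge8$, so it also misses $p_3$.
\item On $p_3$ we have $y\le6$, with equality only at $(-6,6)$. So $p_3$ misses $p_5,z,x_1,x_2$. Its points with $x\ge0$ have $y\le4$, so it also misses $y_2$.
\item The segments $z,y_1,y_2,x_1$ lie strictly below the line $y=24+3x$ supporting $p_2$.
\item On $x_2$ we have $y\ge15$, with equality only at $(1,15)$. So $x_2$ misses $z$ and $y_1$.
\item The vertical axis separates $y_1$ from $y_2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:petersen}]
The ten supporting lines are distinct, so two segments share at most one point. The fifteen edges are realized as follows.
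\[
\begin{array}{lll}
12,34:\ (13,4) & 12,35:\ (4,4) & 12,45:\ (-2,4)\\
13,24:\ (2,12) & 13,25:\ (0,10) & 13,45:\ (-5,5)\\
14,23:\ (-12,0) & 14,25:\ (0,12) & 14,35:\ (4,16)\\
15,23:\ (20,0) & 15,24:\ (8,12) & 15,34:\ (10,10)\\
23,45:\ (10,0) & 24,35:\ (4,12) & 25,34:\ (0,30)
\end{array}
\]
For the non-edges, we must show that the four segments containing any given element are pairwise disjoint. In each of the lists
\[ (12,13,15,14),\quad(24,25,12,23),\quad(13,35,34,23),\quad(15,25,35,45), \]
every segment has both endpoints strictly on the same side of the line supporting any later segment. In the same way, $24$ misses the lines of $14$, $34$, and $45$; segment $14$ misses the line of $34$; segment $34$ misses the line of $45$; and $45$ misses the line of $14$.

For the triangles, each inequality below is checked at the three corners.
\begin{itemize}
\item On $\Delta_1$ we have $x\le-3$, $1\le y\le4$, $y-x\le12$, and $x+3y\le9$. These bounds exclude $23$, $45$, and the five segments in $x\ge0$. The only point of $12$ with $x\le-3$ and the only point of $13$ with $y\le4$ are corners. The line of $14$ meets $\Delta_1$ only at the third corner.
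\item On $\Delta_2$ we have $0\le x\le3$, $4\le y\le12$, $y-x\le9$, $2x+y\le18$, and $x+3y\ge14$. This excludes all segments outside $A_2$.
\item On $\Delta_3$ we have $x\ge4$, $0\le y\le3$, $2x+y\le30$, $x+y\le16$, and $x+3y\ge12$. This excludes all segments outside $A_3$.
\item On $\Delta_4$ we have $x\ge5$, $y\ge12$, $y-x\le12$, and $2x+y\le30$. Among the points of segments outside $A_4$, this leaves only $(8,12)$, which is not in $\Delta_4$.
\item On $\Delta_5$ we have $x\ge0$, $x+y\ge20$, $x+3y\ge10$, and $2x+y\ge32$. Among the points of segments outside $A_5$, this leaves only $(20,0)$, which is not in $\Delta_5$.
\end{itemize}
For $i\ge2$, the line supporting each member of $A_i$ passes through one corner of $\Delta_i$ and has the other two corners strictly on one side. Hence every $\Delta_i$ is free for $A_i$.

The displayed bounds on $x$ and $y$ separate $\Delta_1,\dots,\Delta_4$ from one another. These four triangles lie in $2x+y\le30$, which separates them from $\Delta_5$.
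\end{proof}

\end{document}
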